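\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[From the rank 1 DAHA to Askey-Wilson OPUC]{A short path from the double affine Hecke algebra of rank 1 to the Askey-Wilson polynomials on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsujimoto, Vinet and Zhedanov found that the tridiagonal representations of the double affine Hecke algebra of type $(C_1^{\vee},C_1)$ generate two families of circle analogs of the Askey-Wilson polynomials. A short proof of this theorem is given. Tridiagonality is shown to force the product of two of the generators to be diagonal. All the recurrence parameters then come from one linear equation, which prescribes the trace of a $2\times 2$ matrix. They are obtained in a factorized form from which the Askey-Wilson recurrence can be read off.
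\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main result of Tsujimoto, Vinet and Zhedanov \cite{TVZ}, which leads from a double affine Hecke algebra (DAHA) to orthogonal polynomials on the unit circle (OPUC). We begin with the algebra and the notation needed to state that result.

The DAHA of type $(C_1^{\vee},C_1)$ has generators $T_1,\dots,T_4$ and relations
\begin{equation}\label{daha}
(T_i-t_i)(T_i-t_i^{-1})=0,\qquad T_1T_2T_3T_4=Q\,\I ,
\end{equation}
where $t_i\neq 0,\pm1$ and $Q\ne0$ are complex numbers. The quadratic relations amount to
\[
T_i^{\pm1}=\sigma_i\I\pm\delta_iR_i,\qquad R_i^2=\I,\qquad
\sigma_i=\tfrac12(t_i+t_i^{-1}),\quad \delta_i=\tfrac12(t_i-t_i^{-1}).
\]
We study representations by matrices with rows and columns numbered $0,1,2,\dots$, under the two assumptions of \cite{TVZ}:
\begin{itemize}
\item[(i)] each $T_i$ is tridiagonal;
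\item[(ii)] $T_1+T_2$ and $T_3+T_4$ have no zero entry on the subdiagonal or the superdiagonal.
\end{itemize}
The relations and the assumptions are preserved by the exchange of the pairs $(T_1,T_2)$ and $(T_3,T_4)$, together with their parameters. They are also preserved by each substitution $t_i\to t_i^{-1}$, which fixes $T_i$ and changes the sign of $R_i$. We call these operations \emph{relabelings}.

Put $q=Q^{-2}$, $\mu_n=t_2t_3Q^{-n-1}$ and
\begin{equation}\label{beta}
\beta=(\beta_1,\beta_2,\beta_3,\beta_4)=\Bigl(\frac{t_2}{t_1},\ \frac{t_3}{Qt_4},\ \frac{t_3t_4}{Q},\ t_1t_2\Bigr),\qquad g=\beta_1\beta_2\beta_3\beta_4 ,
\end{equation}
so that $\mu_n^2=gq^n$. The exchange $t_1\leftrightarrow t_4$, $t_2\leftrightarrow t_3$ fixes $\mu_n$ and $g$, and turns $\beta$ into
\[
\tilde\beta=(Q\beta_2,\ Q^{-1}\beta_1,\ Q^{-1}\beta_4,\ Q\beta_3).
\]

\begin{theorem}
\textup{(a)} Let $q\ne1$. After relabelings and a diagonal similarity, every representation satisfying \textup{(i)} and \textup{(ii)} has the form
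\begin{equation}\label{shape}
\begin{aligned}
R_1&=\Theta_0\oplus\Theta_2\oplus\cdots, & R_2&=[1]\oplus\Theta_1\oplus\Theta_3\oplus\cdots,\\
R_4&=\tilde\Theta_0\oplus\tilde\Theta_2\oplus\cdots,\qquad & R_3&=[1]\oplus\tilde\Theta_1\oplus\tilde\Theta_3\oplus\cdots,
\end{aligned}
\end{equation}
where
\[
\Theta_n=\begin{pmatrix}a_n&r_n\\ r_n&-a_n\end{pmatrix},\qquad
\tilde\Theta_n=\begin{pmatrix}\alpha_n&\rho_n\zeta_n\\ \rho_n\zeta_n^{-1}&-\alpha_n\end{pmatrix},\qquad r_n^2=1-a_n^2,
\]
\begin{equation}\label{rho}
\rho_{2n}=\frac{\delta_1}{\delta_4}\,r_{2n},\quad \rho_{2n+1}=\frac{\delta_2}{\delta_3}\,r_{2n+1},\quad
\zeta_{2n}=-\mu_{2n}^{-1},\quad \zeta_{2n+1}=-\mu_{2n+1}.
\end{equation}
If $gq^n\ne1$ for all $n\ge0$, then
\begin{equation}\label{a}
\begin{aligned}
\frac{1-a_{2n}}2&=\frac{(1-\beta_2\beta_4q^n)(1-\beta_3\beta_4q^n)}{(1-\beta_4/\beta_1)(1-gq^{2n})}, &
\frac{1+a_{2n}}2&=\frac{(1-\beta_1\beta_2q^n)(1-\beta_1\beta_3q^n)}{(1-\beta_1/\beta_4)(1-gq^{2n})},\\
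\frac{1-a_{2n-1}}2&=\frac{(1-gq^{n-1})(1-\beta_1\beta_4q^n)}{(1-\beta_1\beta_4)(1-gq^{2n-1})},\quad &
\frac{1+a_{2n-1}}2&=\frac{(1-q^n)(1-\beta_2\beta_3q^{n-1})}{(1-\beta_1^{-1}\beta_4^{-1})(1-gq^{2n-1})},
\end{aligned}
\end{equation}
and $\alpha_n$ is given by the same formulas with $\tilde\beta$ in place of $\beta$. Conversely, these formulas define a representation, which satisfies \textup{(ii)} exactly when no $r_n$ vanishes.

\textup{(b)} Let $0<q<1$, $Q=q^{-1/2}$ and
\begin{equation}\label{range}
\beta_1,\beta_2>0>\beta_3,\beta_4,\qquad \beta_1\beta_2<1,\qquad \beta_3\beta_4<1 .
\end{equation}
Then $-1<a_n,\alpha_n<1$, and the Schur pencils $R_1-zR_2$ and $R_4-zR_3$ generate the OPUC with Verblunsky parameters $a_n$ and $\alpha_n$. These are the circle analogs of the Askey-Wilson polynomials with parameters $\beta$ and $\tilde\beta$. Precisely, put $a_{-1}=-1$ and
\begin{equation}\label{x}
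\kappa=\beta_1+\beta_1^{-1}-\beta_4-\beta_4^{-1},\qquad
x(z)=\frac{\beta_1+\beta_1^{-1}}2-\frac{\kappa}{8}\,(z+2+z^{-1}).
\end{equation}
The monic polynomials $\Phi_n$ of the first family and their reverses $\Phi_n^*(z)=z^n\Phi_n(1/z)$ satisfy
\begin{equation}\label{ident}
\frac{z^{-n}\bigl(\Phi_{2n}(z)+\Phi_{2n}^*(z)\bigr)}{1-a_{2n-1}}=\Bigl(-\frac8\kappa\Bigr)^{n}V_n\bigl(x(z);\beta\bigr),
\end{equation}
where $V_n$ is the monic Askey-Wilson polynomial. Their orthogonality measure is the conjugation-invariant measure on the circle whose image under $x$ is the Askey-Wilson measure. Its continuous part is carried by the two arcs $|x(z)|\le1$, and it has no other part when all $|\beta_i|\le1$. The same holds for the second family with $\alpha_n,\tilde\beta$ in place of $a_n,\beta$.
\end{theorem}

The parameters \eqref{a} are those of \cite{TVZ}; the polynomials themselves go back to Zhedanov \cite{Zhe}. The region \eqref{range} contains the one used in \cite{TVZ}, where all $|\beta_i|<1$, and it is invariant under $\beta\to\tilde\beta$.

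The proof in \cite{TVZ} expands the five diagonals of $T_1T_2-QT_4^{-1}T_3^{-1}$ and solves the resulting eight families of nonlinear equations for three unknown sequences. We cut the cyclic product at the other place, as $(T_4T_1)(T_2T_3)=Q\,\I$. The two factors are block diagonal and their blocks are staggered, so both factors must be diagonal. This uncouples the blocks, and each block is then fixed by its trace.

It is well known that the generators act by $2\times2$ blocks in an eigenbasis of such a product. Noumi and Stokman \cite[Proposition 4.1]{NS} compute blocks of this kind in the polynomial representation. Lee \cite{Lee} and Nomura and Terwilliger \cite{NT} build finite-dimensional modules from them, and the pairing of eigenvalues in \eqref{mu} below appears in \cite{NT}. For the Jacobi OPUC, Vinet and Zhedanov \cite{VZ} obtain the Verblunsky parameters by postulating a diagonal operator. In these works the eigenbasis is assumed or has to be constructed. The step contributed here is that (i) and (ii) already provide it, so that existence and uniqueness are proved together and without any representation theory. Sections 3 and 4 contain standard arguments, reproduced for completeness. The only results we quote are Verblunsky's theorem and the recurrence and orthogonality relations of the Askey-Wilson polynomials.

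The paper is arranged as follows. Part (a) is proved in Section 2. Section 3 solves the two pencils, Section 4 passes from the circle to an interval, and Section 5 completes the proof of part (b). Section 6 contains concluding remarks.

\section{Tridiagonal solutions of the DAHA relations}

We shall use the following form of the Cayley-Hamilton theorem: a non-scalar $2\times2$ matrix satisfies the quadratic relation of $T_i$ if and only if it has determinant $1$ and trace $2\sigma_i$. We also rewrite the product relation in \eqref{daha} as
\begin{equation}\label{cut}
T_4T_1=Q\,T_3^{-1}T_2^{-1}.
\end{equation}

\medskip\noindent\emph{The block form.}
Let $U_i$ be the set of $n$ with $(T_i)_{n,n+1}\ne0$. The entry $(n,n+2)$ of $R_i^2=\I$ shows that $U_i$ contains no two consecutive integers. By (ii), every $n$ lies in $U_1\cup U_2$. Hence one of $U_1,U_2$ is the set of even numbers and the other is the set of odd numbers. The same is true of $U_3,U_4$. In $T_1T_2=QT_4^{-1}T_3^{-1}$, the entry $(0,2)$ is nonzero on the left exactly when $0\in U_1$, and on the right exactly when $0\in U_4$. Thus $U_1=U_4$ and $U_2=U_3$. After a relabeling, $U_1$ is the set of even numbers.

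The same reasoning applies to the sets $L_i=\{n:(T_i)_{n+1,n}\ne0\}$. So either $L_i=U_i$ for all $i$, or $L_i$ is the complement of $U_i$ for all $i$. In the second case $(T_i)_{1,2}(T_j)_{2,1}=0$ whenever $U_i=U_j$. The leading $2\times2$ corners of the $T_i$ then satisfy the quadratic relations and \eqref{cut} by themselves. They are not scalar, so they have determinant $1$, and \eqref{cut} gives $Q^2=1$. This was excluded.

Therefore $T_1,T_4$ are direct sums of non-scalar blocks on the index pairs $\{n,n+1\}$ with $n$ even. The matrices $T_2,T_3$ consist of a $1\times1$ block followed by such blocks with $n$ odd. After relabelings, the $1\times1$ blocks are $t_2$ and $t_3$. A diagonal similarity rescales the off-diagonal entries independently for each $n$, so we may take $R_1,R_2$ symmetric, as in \eqref{shape}.

\medskip\noindent\emph{Uncoupling the blocks.}
The left side of \eqref{cut} has its off-diagonal entries in the even blocks, and the right side has them in the odd blocks. \emph{Hence both sides are diagonal.} Let $(F_n,G_n)$ be the blocks on $\{n,n+1\}$ of $(T_4,T_1)$ for even $n$ and of $(T_2,T_3)$ for odd $n$. Each $F_nG_n$ is diagonal with determinant $1$, so
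\begin{equation}\label{FG}
F_nG_n=\diag(\mu_n^{-1},\mu_n),\qquad n=0,1,2,\dots,
\end{equation}
for some numbers $\mu_n$. The diagonal entries of $(T_4T_1)(T_2T_3)=Q\,\I$ now read
\begin{equation}\label{mu}
\mu_{n-1}\mu_n^{-1}=Q,\qquad \mu_{-1}=t_2t_3 .
\end{equation}
Thus $\mu_n=t_2t_3Q^{-n-1}$, in agreement with our notation. Conversely, \eqref{FG} with these $\mu_n$ implies \eqref{cut}.

\medskip\noindent\emph{Solving one block.}
Drop the index $n$, and let $s^{\pm1}$ and $t^{\pm1}$ be the prescribed eigenvalues of $F$ and $G$. Write
\[
F=\sigma\I+\delta\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad a^2+bc=1,\qquad \sigma\pm\delta=s^{\pm1}.
\]
Equation \eqref{FG} says that
\begin{equation}\label{G}
G=F^{-1}\diag(\mu^{-1},\mu)=\begin{pmatrix}(\sigma-\delta a)/\mu&-\delta b\mu\\ -\delta c/\mu&(\sigma+\delta a)\mu\end{pmatrix}.
\end{equation}
This matrix has determinant $1$. The only remaining condition is that its trace be $t+t^{-1}$:
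\begin{equation}\label{trace}
\frac{1+a}2\Bigl(\mu s+\frac1{\mu s}\Bigr)+\frac{1-a}2\Bigl(\frac\mu s+\frac s\mu\Bigr)=t+\frac1t .
\end{equation}
For $\mu^2\ne1$ this linear equation has the unique solution
\begin{equation}\label{sol}
\frac{1-a}2=\frac{(1-\mu st)(1-\mu s/t)}{(1-s^2)(1-\mu^2)},\qquad
\frac{1+a}2=\frac{(1-\mu t/s)(1-\mu/(st))}{(1-s^{-2})(1-\mu^2)} ;
\end{equation}
the second formula follows from the first by the symmetry $(a,s)\to(-a,s^{-1})$ of \eqref{trace}. Transposing \eqref{FG} exchanges the roles of the two factors. So the same statements hold for the diagonal parameter of $G$, with $s$ and $t$ exchanged.

Formulas \eqref{a} are \eqref{sol} with
\[
(s,t,\mu)=(t_1,t_4,t_2t_3q^n/Q)\ \text{ for } a_{2n},\qquad
(s,t,\mu)=(t_2,t_3,t_2t_3q^n)\ \text{ for } a_{2n-1}.
\]
Exchanging $s$ and $t$ gives $\alpha_n$ and replaces $\beta$ by $\tilde\beta$. The off-diagonal entries of \eqref{G} give \eqref{rho}.

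For the converse, define $T_1,T_2$ by \eqref{shape} and \eqref{a}, and define the $2\times 2$ blocks of $T_4,T_3$ by \eqref{FG}. These blocks have determinant $1$ and, by \eqref{trace}, the required trace. So all the relations \eqref{daha} hold, and the blocks have the stated entries. By \eqref{rho}, assumption (ii) means that all $r_n\ne0$. This proves part (a).

\section{OPUC generated by the two Schur pencils}

From now on we assume the hypotheses of part (b). They are realized by
\[
t_1=i\sqrt{-\beta_4/\beta_1},\quad t_2=i\sqrt{-\beta_1\beta_4},\quad
t_3=iQ\sqrt{-\beta_2\beta_3},\quad t_4=i\sqrt{-\beta_3/\beta_2}.
\]
Every factor in \eqref{a} is positive, so $-1<a_n<1$. Since $\tilde\beta$ also satisfies \eqref{range}, we have $-1<\alpha_n<1$. We take $r_n>0$, and then $\rho_n=\sqrt{1-\alpha_n^2}$ by \eqref{rho}. Conjugation by the diagonal matrix with entries $d_n$, where $d_{n+1}/d_n=\zeta_n$, removes the $\zeta_n$ from $R_3$ and $R_4$. The second pencil is therefore the first with $\beta$ replaced by $\tilde\beta$, and it suffices to treat the first.

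Define monic polynomials by $\Phi_0=1$ and
\begin{equation}\label{szego}
\Phi_{n+1}=z\Phi_n-a_n\Phi_n^*,\qquad\text{equivalently}\qquad \Phi_{n+1}^*=\Phi_n^*-a_nz\Phi_n .
\end{equation}
By Verblunsky's theorem \cite[Section 1.7]{Simon}, since $|a_n|<1$, they are orthogonal with respect to a unique probability measure $\nu$ on the unit circle. The $\Phi_n$ have real coefficients, so by uniqueness $\nu$ is invariant under conjugation.

The link with the pencil is the usual one \cite{Watkins}, \cite{CMV}. For $\varphi_n=\Phi_n/(r_0\cdots r_{n-1})$, relations \eqref{szego} become
\begin{equation}\label{theta}
\Theta_n\begin{pmatrix}\varphi_n^*\\ \varphi_{n+1}\end{pmatrix}=\begin{pmatrix}z\varphi_n\\ \varphi_{n+1}^*\end{pmatrix}.
\end{equation}
Form the column vectors $\chi$ and $\psi$ with components
\[
\chi_{2n}=z^{-n}\varphi_{2n}^*,\quad \chi_{2n+1}=z^{-n}\varphi_{2n+1},\qquad
\psi_{2n}=z^{-n}\varphi_{2n},\quad \psi_{2n+1}=z^{-n-1}\varphi_{2n+1}^* .
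\]
The even cases of \eqref{theta} say that $R_1\chi=z\psi$. The odd cases, with $\chi_0=\psi_0=1$, say that $R_2\psi=\chi$. Hence $(R_1-zR_2)\chi=0$. For $z\ne0$ the pencil is tridiagonal with no zero on its superdiagonal, so $\chi$ is its only solution up to a factor. This is the sense in which the pencil generates the $\Phi_n$.

\section{From the circle to an interval}

We use the map of Delsarte and Genin \cite{DG}, as in \cite{Zhe} and \cite{TVZ}. Put $K_n=(\Phi_n+\Phi_n^*)/(1-a_{n-1})$, so that $K_0=1$. Adding the two relations \eqref{szego} gives $K_{n+1}=z\Phi_n+\Phi_n^*$. In particular $K_1=z+1$, and the $\Phi_n$ are recovered from
\[
(z-1)\Phi_n=K_{n+1}-(1-a_{n-1})K_n .
\]
For $n\ge1$, expressing $K_n$ and $K_{n+1}$ through $\Phi_{n-1}$ and $\Phi_{n-1}^*$ yields
\[
(z+1)K_n-K_{n+1}=(1+a_{n-1})\,z\,(\Phi_{n-1}+\Phi_{n-1}^*)=(1+a_{n-1})(1-a_{n-2})\,zK_{n-1}.
\]
Thus the functions $S_n=2^{-n}z^{-n/2}K_n$ are monic polynomials in $\xi=(z^{1/2}+z^{-1/2})/2$ which satisfy
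\begin{equation}\label{S}
\xi S_n=S_{n+1}+v_nS_{n-1},\qquad v_0=0,\quad v_n=\tfrac14(1+a_{n-1})(1-a_{n-2}).
\end{equation}
It follows that $S_{2n}=P_n(y)$ is a polynomial in $y=\xi^2=(z+2+z^{-1})/4$. Applying \eqref{S} twice gives
\begin{equation}\label{P}
yP_n=P_{n+1}+(v_{2n}+v_{2n+1})P_n+v_{2n-1}v_{2n}P_{n-1}.
\end{equation}
On the circle, $P_n(y)$ is a multiple of the real part of $z^{-n}\Phi_{2n}$. Since $\Phi_{2n}$ is orthogonal to $z^n$ for $n\ge1$,
\begin{equation}\label{mean}
\int P_n(y)\,d\nu=0,\qquad n\ge1 .
\end{equation}

\section{Identification with the Askey-Wilson polynomials}

The polynomial $V_n(x;\beta)$ is the monic multiple of
\[
{}_4\phi_3\left(\genfrac{}{}{0pt}{}{q^{-n},\,gq^{n-1},\,\beta_1u,\,\beta_1u^{-1}}{\beta_1\beta_2,\,\beta_1\beta_3,\,\beta_1\beta_4};q,q\right),\qquad x=\frac{u+u^{-1}}2 .
\]
We need two classical facts about it. The first is the recurrence relation \cite[Section 14.1]{KLS}
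\begin{equation}\label{AW}
xV_n=V_{n+1}+\tfrac12\bigl(\beta_1+\beta_1^{-1}-A_n-C_n\bigr)V_n+\tfrac14A_{n-1}C_nV_{n-1},
\end{equation}
\begin{align*}
A_n&=\frac{(1-\beta_1\beta_2q^n)(1-\beta_1\beta_3q^n)(1-\beta_1\beta_4q^n)(1-gq^{n-1})}{\beta_1(1-gq^{2n-1})(1-gq^{2n})},\\
C_n&=\frac{\beta_1(1-q^n)(1-\beta_2\beta_3q^{n-1})(1-\beta_2\beta_4q^{n-1})(1-\beta_3\beta_4q^{n-1})}{(1-gq^{2n-2})(1-gq^{2n-1})},
\end{align*}
where $C_0=0$ and the common factor $1-gq^{-1}$ is cancelled in $A_0$.

The second is the orthogonality relation \cite[Theorem 2.5]{AW}; see also \cite[Proposition 3.3.4]{Koelink}. Suppose that the $\beta_i$ are real and $\beta_i\beta_j<1$ for $i\ne j$, as they are under \eqref{range}. Then the $V_n$ are orthogonal with respect to a probability measure $m$ made of a density
\begin{equation}\label{w}
w(x)=\frac{\mathrm{const}}{\sqrt{1-x^2}}\left|\frac{(u^2;q)_\infty}{\prod_{i=1}^4(\beta_iu;q)_\infty}\right|^2,\qquad -1<x<1,
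\end{equation}
and of masses at the finitely many points $(\beta_iq^k+\beta_i^{-1}q^{-k})/2$ with $k\ge0$ and $|\beta_iq^k|>1$.

Now multiply the formulas \eqref{a} in pairs, as prescribed by \eqref{S}. The factors that depend on $n$ are exactly those of $A_n$ and $C_n$. The constant factors combine through
\[
\kappa=\beta_1^{-1}(1-\beta_1/\beta_4)(1-\beta_1\beta_4)=\beta_1(1-\beta_4/\beta_1)(1-\beta_1^{-1}\beta_4^{-1}),
\]
and we get
\[
v_{2n+1}=A_n/\kappa,\qquad v_{2n}=C_n/\kappa .
\]
By \eqref{x}, $x=(\beta_1+\beta_1^{-1}-\kappa y)/2$. This substitution turns \eqref{AW} into \eqref{P}. Hence $P_n(y)=(-2/\kappa)^nV_n(x;\beta)$, which is \eqref{ident}.

By \eqref{mean}, the image of $\nu$ under $x$ is a probability measure for which $V_1,V_2,\dots$ have integral zero. So is $m$. The two measures thus have the same moments, and they coincide because their supports are compact. As $\theta$ runs from $0$ to $\pi$, the function $x(e^{i\theta})$ increases strictly from $(\beta_4+\beta_4^{-1})/2\le-1$ to $(\beta_1+\beta_1^{-1})/2\ge1$. Conjugation invariance therefore determines $\nu$ from $m$. Its continuous part is
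\[
\frac\kappa8\,w\bigl(x(e^{i\theta})\bigr)\,|\sin\theta|\,d\theta
\]
on the two conjugate arcs $|x(e^{i\theta})|\le1$, which are disjoint unless $\beta_1=1$ or $\beta_4=-1$. When all $|\beta_i|\le1$ there are no masses. This completes the proof of the Theorem.

\medskip\noindent\emph{Remark.}
The three companion families of \cite[Section 5]{TVZ} need no further comparison of coefficients. By the symmetry of their coefficients, the polynomials
\[
z\Phi_{2n}+\Phi_{2n}^*,\qquad z\Phi_{2n}-\Phi_{2n}^*,\qquad z\Phi_{2n+1}-\Phi_{2n+1}^*
\]
have the form $f(z)z^np_n(y)$ with $\deg p_n=n$ and $f=z+1$, $z-1$, $z^2-1$ respectively. Both $z\Phi_k$ and $\Phi_k^*$ are orthogonal to $z,\dots,z^k$, so the $p_n$ are orthogonal with respect to $|f|^2d\nu$. On the circle, $|z+1|^2$ and $|z-1|^2$ are constant multiples of $1-2\beta_1x+\beta_1^2$ and $1-2\beta_4x+\beta_4^2$. These factors change $\beta_1$ to $q\beta_1$ and $\beta_4$ to $q\beta_4$ in \eqref{w}. So the $p_n$ are multiples of the Askey-Wilson polynomials with $\beta_1$, $\beta_4$, or both, multiplied by $q$. This argument applies when all $|\beta_i|<1$, and the result extends to \eqref{range} because the coefficients are rational in $\beta$.

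\section{Conclusions}

The tridiagonal representations are governed by two facts: the product $T_2T_3$ is diagonal, and each block obeys the trace equation \eqref{trace}. The proof also settles some points left implicit in \cite{TVZ}.

\begin{enumerate}
\item[(i)] A tridiagonal involution need not be block diagonal. An example has diagonal entries $(-1)^n$ and arbitrary entries in the positions $(2n,2n\pm1)$. Section 2 shows that the DAHA relations exclude this pattern when $q\neq1$. The value $q=1$ is no loss, since \eqref{a} then gives $r_1=0$.

\item[(ii)] If $gq^n=1$ for some $n$, then $\mu_n=\pm1$ and \eqref{trace} reduces to $t+t^{-1}=\mu_n(s+s^{-1})$. Either this fails and there is no representation of the form \eqref{shape}, or it holds and $a_n$ is a free parameter.

\item[(iii)] Suppose that $|q|\ne1$ and that all $a_n,\alpha_n$ lie in $(-1,1)$. As $n\to\infty$ we have $\mu_n\to0$ or $\mu_n\to\infty$, and \eqref{sol} gives $(1-s^{\pm2})^{-1}\in[0,1]$ for each $s=t_i$. Hence all the $t_i$ are imaginary, as asserted in \cite{TVZ}.

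\item[(iv)] When all $|\beta_i|<1$, the first family is orthogonal on two arcs alone, but the second need not be, because $|\tilde\beta_1|$ and $|\tilde\beta_4|$ can exceed $1$. Its measure has an extra mass at $z=-1$ if $\beta_2>q^{1/2}$, and at $z=1$ if $\beta_3<-q^{1/2}$. The description of the support in \cite{TVZ} should be read with this addition.
\end{enumerate}

\end{document}
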